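\documentclass[10pt,reqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\un}{\mathbf 1}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{defi}{Definition}[section]

\begin{document}

\title{Fluctuations in Poincar\'e recurrence without mixing rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The time needed for the first $n$ symbols of an ergodic process to reappear grows exponentially, at the rate given by the entropy. Its Gaussian fluctuations have so far been obtained under quantitative mixing or Gibbs-type assumptions. We show that $\phi$-mixing, with no rate, is enough. (1) For every $\phi$-mixing process on a finite alphabet, or on a countable one with a $2+\delta$ moment of the information, either the return and waiting times converge to a mixture of exponential laws, or their logarithms obey the central limit theorem, the law of the iterated logarithm and Strassen's invariance principle. (2) The law of the iterated logarithm and Strassen's principle hold for sums of $\phi$-mixing variables under exactly the hypotheses of Ibragimov's 1962 central limit theorem. (3) On finite alphabets, the Gaussian behaviour extends to all moderate deviations, while the large deviation principle can fail and the R\'enyi entropy need not exist.
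\end{abstract}

\tableofcontents

\section{Introduction}

Poincar\'e Recurrence Theory meets information theory through three random variables. For a stationary process $(X_k)$ with law $\mu$, they are the information content $I_n=-\log\mu(X_1,\dots,X_n)$, the time $R_n$ at which the word $X_1,\dots,X_n$ is first repeated, and the time $W_n$ at which it first appears in an independent copy of the process. Under weak assumptions,
\[
\frac{I_n}{n},\qquad \frac{\log R_n}{n},\qquad \frac{\log W_n}{n}
\]
all converge almost surely to the entropy $h$ \cite{WZ,OW,MS}. The last two can be computed without knowing $\mu$. This makes them entropy estimators, and raises the question of their fluctuations.

\vspace{0.2cm}

Abadi, Amorim and Gallo \cite{AAG} showed that, under $\phi$-mixing, the hitting and return times of a \emph{fixed} word are close to exponential, with the potential well as scaling parameter. They name the fluctuations of $R_n$ and $W_n$ as a main reason for seeking such approximations. Their result needs no particular rate of mixing. The known Gaussian limit theorems for $R_n$ and $W_n$, in contrast, need a polynomial rate or a Gibbs property. The difficulty is that the word is now \emph{random}, and its measure is not a sum of functions of finitely many coordinates. Even for such sums, the law of the iterated logarithm has been proved, as far as we know, only under a rate of mixing.

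\vspace{0.2cm}

This paper removes the rates. Theorem \ref{theo:main} is a dichotomy for $\phi$-mixing processes. In a degenerate case, $e^{-nh}R_n$ and $e^{-nh}W_n$ converge in law. In every other case, $\log R_n-nh$ and $\log W_n-nh$ follow a Brownian motion, both in distribution and almost surely. No continuity or positivity of the conditional probabilities is required.

The argument also applies to ordinary sums. Ibragimov \cite{I62} proved the central limit theorem for every stationary $\phi$-mixing sequence with a moment of order $p>2$ and diverging variance. Theorem \ref{theo:sums} says that the same hypotheses give the law of the iterated logarithm, with its classical normalization, and Strassen's almost sure invariance principle.

Theorems \ref{theo:mdp} and \ref{theo:ldp} locate the limit of what $\phi$-mixing can give on a finite alphabet. Deviations of every size $o(n)$ beyond the central limit scale have a Gaussian rate function. Deviations of size $n$ may have no rate function, even under exponential mixing.

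\vspace{0.2cm}

Two ideas replace the mixing rate. First, given the past, the whole future can be cut into a geometric number of pieces, on each of which the conditional law is comparable to the stationary one. This ties $I_n$, $\log R_n$ and $\log W_n$ to a single ergodic sum. Second, the correlations between adjacent blocks of length $2^k$ are square summable in $k$, however slowly $\phi$ decays. Hence the scales at which the variance is not nearly linear are too sparse to affect the iterated logarithm.

\vspace{0.2cm}

Section \ref{sec:setting} gives the definitions and reviews earlier work. The theorems are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}.

\section{Recurrence and information for mixing processes}\label{sec:setting}

\subsection{The framework}

Let $\mu$ be a probability measure on $\A^{\mathbb Z}$, invariant under the shift $\theta$, with coordinates $X_k$. The alphabet $\A$ is countable, except in the statements about sums, where $\A=\mathbb R$. A one-sided process is identified with its two-sided extension. We write $X_i^j=(X_i,\dots,X_j)$, we let $\F_i^j$ be the $\sigma$-algebra it generates, and we put $\F_m=\F_{-\infty}^m$. Words are identified with cylinders, and $\mu(X_i^j\mid\G)$ is the conditional probability of a word evaluated at the observed word. We use $\Prob$ and $\E$ for $\mu$ and for its extensions by independent randomness.

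\begin{defi}
The measure $\mu$ is $\phi$-mixing if
\[
\phi(g):=\sup\bigl\{|\mu(B\mid A)-\mu(B)|:\ A\in\F_0,\ \mu(A)>0,\ B\in\F_g^\infty\bigr\}\longrightarrow0 .
\]
\end{defi}

We always use regular conditional probabilities. Almost surely, $\mu(\cdot\mid\F_m)$ is then within $\phi(g)$ of $\mu$ on all of $\F_{m+g}^\infty$.

\subsection{Return times, waiting times and information}

For $A\in\A^n$ let $T_A=\inf\{k\ge1:X_{k+1}^{k+n}=A\}$ and $\mu_A=\mu(\cdot\mid X_1^n=A)$. With $X'$ an independent copy of $X$, put
\[
R_n=\inf\{k\ge1:X_{k+1}^{k+n}=X_1^n\},\qquad W_n=\inf\{k\ge1:(X')_{k+1}^{k+n}=X_1^n\},
\]
\[
I_n=-\log\mu(X_1^n),\qquad J_n=-\log\mu(X_1^n\mid\F_0).
\]
We work under the following assumption, whose last part is automatic when $\A$ is finite.
\begin{itemize}
\item[(H)] $\mu$ is $\phi$-mixing, $X_1$ is not constant, and $\sum_{a\in\A}\mu(a)|\log\mu(a)|^p<\infty$ for some $p>2$.
\end{itemize}
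Then $\max_{A\in\A^n}\mu(A)$ decays exponentially \cite[Lemma 1]{AAG}, so the entropy $h=\E J_1$ is positive and finite. Set
\begin{equation}\label{eq:xi}
\xi_k=-\log\mu(X_k\mid\F_{k-1})-h,\qquad S_n=\xi_1+\dots+\xi_n=J_n-nh,\qquad \sigma_n=\|S_n\|_2 .
\end{equation}

\begin{defi}
The measure $\mu$ is \emph{flat} if $\xi_1=u\circ\theta-u$ almost surely for some measurable function $u$.
\end{defi}

Uniform Bernoulli measures and Parry measures are flat.

\subsection{A genealogy of fluctuation theorems}

\begin{itemize}
\item Ibragimov \cite{I62,I75} proved the central limit theorem and the weak invariance principle for $\phi$-mixing sums with a moment of order $p>2$ and diverging variance. No rate is needed there.

\item The law of the iterated logarithm for such sums was obtained under polynomial conditions on $\phi$ by Iosifescu \cite{Io}, Oodaira and Yoshihara \cite{OY}, and Heyde and Scott \cite{HS}. Berkes and Philipp \cite{BP79} reached logarithmic rates. Shao \cite{Sh} proved Strassen's principle assuming finite variance and $\sum_k\phi(2^k)^{1/2}<\infty$. Without rates, Berkes and Philipp \cite{BP98} extended results of Kesten and of Kuelbs and Zinn, which concern iterated logarithm behaviour under general norming sequences.

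\item For $I_n$, the central limit theorem is due to Ibragimov \cite{I62} and the almost sure invariance principle to Philipp and Stout \cite{PS}. Kontoyiannis \cite{Ko} carried these results over to $R_n$ and $W_n$. These works assume polynomial rates, both for mixing and for the approximation of $\xi_1$ by functions of finitely many symbols. Gibbs measures are treated in \cite{CGS,CU}.

\item Haydn \cite{H12,H15} dropped the approximation hypothesis and allowed countable alphabets. His central limit theorem for $I_n$ assumes a moment of order larger than $4$ and $\beta$-mixing at a polynomial rate with exponent larger than $8$.

\item Moderate deviations for bounded sums are known under summability conditions on the dependence, see \cite{DMPU}. Large deviations of $R_n$ were studied for equilibrium states in \cite{CGS,AACG}. Cuneo and Raqu\'epas \cite{CR} proved the full principle for $R_n$ and $W_n$ under decoupling assumptions. An early version of \cite{AACG} lists the existence of the R\'enyi entropy under $\phi$-mixing as an open question.
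\end{itemize}

\section{Main results}\label{sec:results}

Throughout, $Z_n$ denotes any one of $I_n$, $\log R_n$ and $\log W_n$, and $Z_0=0$.

\subsection{The dichotomy for return and waiting times}

\begin{theo}\label{theo:main}
Assume \textup{(H)}.
\begin{itemize}
\item[(a)] Suppose that $\mu$ is not flat. Then $\sigma_n^2\sim\operatorname{Var}(I_n)$, the sequence $\sigma_n^2/n$ is slowly varying, and
\[
\Bigl(\frac{Z_{\lfloor nt\rfloor}-\lfloor nt\rfloor h}{\sigma_n}\Bigr)_{0\le t\le1}
\]
converges in law to standard Brownian motion. Moreover, on an extension of the probability space there is a standard Brownian motion $B$, the same for the three choices of $Z_n$, such that almost surely
\[
Z_n-nh=B(\sigma_n^2)+o\bigl(\sigma_n\sqrt{\log\log n}\bigr).
\]
In particular, almost surely,
\[
\limsup_n\frac{Z_n-nh}{\sqrt{2\sigma_n^2\log\log n}}=1,\qquad
\liminf_n\frac{Z_n-nh}{\sqrt{2\sigma_n^2\log\log n}}=-1 .
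\]
\item[(b)] Suppose that $\mu$ is flat. Then $I_n-nh$ converges in law to a finite random variable $Y$. Both $e^{-nh}R_n$ and $e^{-nh}W_n$ converge in law to $e^Y\mathcal E$, where $\mathcal E$ is exponential with mean one and independent of $Y$.
\item[(c)] If $\A$ is finite, then $\mu$ is flat if and only if $\max_{A\in\A^n}\mu(A)=O(e^{-nh})$.
\end{itemize}
\end{theo}

\begin{remark}
The three variables are much closer to one another than to $B$. On a finite alphabet, Proposition \ref{prop:compare} with $m=\lceil2\log n\rceil$ shows that they differ by $O(\log^2n)$ almost surely.
\end{remark}

\subsection{The iterated logarithm under Ibragimov's hypotheses}

\begin{theo}\label{theo:sums}
Let $(X_k)$ be a real stationary $\phi$-mixing sequence with $\E X_1=0$ and $\E|X_1|^p<\infty$ for some $p>2$. Put $S_n=X_1+\dots+X_n$ and suppose that $\sigma_n=\|S_n\|_2\to\infty$. Then, on an extension of the probability space, there is a standard Brownian motion $B$ such that almost surely
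\[
S_n=B(\sigma_n^2)+o\bigl(\sigma_n\sqrt{\log\log n}\bigr)
\qquad\text{and}\qquad
\limsup_n\frac{\pm S_n}{\sqrt{2\sigma_n^2\log\log n}}=1 .
\]
\end{theo}

\begin{remark}
We do not assume that $\sigma_n^2/n$ converges, or that it stays away from $0$ or $\infty$. The endpoint $p=2$ is not treated here.
\end{remark}

\subsection{Moderate and large deviations}

\begin{theo}\label{theo:mdp}
Assume \textup{(H)}, with $\A$ finite and $\mu$ not flat. For every sequence $v_n\to\infty$ with $v_n/n\to0$, the variables
\[
\frac{Z_n-nh}{v_n\,\sigma_{\lfloor n/v_n\rfloor}}
\]
satisfy the large deviation principle with speed $v_n$ and rate function $x^2/2$. In the setting of Theorem \ref{theo:sums}, the same holds with $S_n$ in place of $Z_n-nh$, provided $X_1$ is bounded.
\end{theo}

If $\sigma_n^2\sim\sigma^2n$, the normalization is equivalent to the usual $\sigma\sqrt{nv_n}$. The next result shows that there is no analogue at speed $n$. It also answers the question on the R\'enyi entropy in the negative.

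\begin{theo}\label{theo:ldp}
There is a stationary measure on a finite alphabet, with $\phi(g)\le2^{-g}$, for which neither
\[
\frac1n\log\sum_{A\in\A^n}\mu(A)^{1/2}\qquad\text{nor}\qquad\frac1n\log\E R_n^{1/2}
\]
converges. For this measure, none of the three sequences $Z_n/n$ satisfies a large deviation principle with speed $n$.
\end{theo}

\section{Proofs of the results}\label{sec:proofs}

The letters $c$ and $C$ denote positive constants which depend on the process and may change from line to line.

\subsection{Preliminary results}

In this subsection we assume (H). Let $U$ be a discrete random variable, $\G$ a $\sigma$-algebra, and $Q$ a $\G$-measurable subprobability on the range of $U$. Then $Q(U)/\Prob(U\mid\G)$ has mean at most one, which gives Barron's inequality \cite{Ba}
\begin{equation}\label{eq:barron}
\Prob\bigl(Q(U)>e^t\,\Prob(U\mid\G)\bigr)\le e^{-t}.
\end{equation}
Put $\zeta_k=-\log\mu(X_k)$ and $\zeta_n^*=\max_{1\le k\le n}\zeta_k$. By \eqref{eq:barron},
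\begin{equation}\label{eq:easy}
\Prob(J_n>I_n+t)\le e^{-t},\qquad \Prob(I_n>\zeta_1+\dots+\zeta_n+t)\le e^{-t}.
\end{equation}
Hence $\xi_1\in L^p$ and $\|I_n\|_p+\|J_n\|_p=O(n)$.

\begin{lemma}\label{lem:ratio}
Fix $m\in\mathbb Z$ and $g\ge1$. For $k>m+g$ let $\Lambda_{m,k}=\mu(X_{m+g+1}^k\mid\F_m)/\mu(X_{m+g+1}^k)$. Almost surely,
\[
\Prob\bigl(\sup\nolimits_k\Lambda_{m,k}>2\mid\F_m\bigr)\le2\phi(g),\qquad
\Prob\bigl(\inf\nolimits_k\Lambda_{m,k}<1/2\mid\F_m\bigr)\le\phi(g).
\]
\end{lemma}

\begin{proof}
Freeze the past and let $P$ be the conditional law. Decomposing at the first passage above $2$, the first event $E$ is a disjoint union of cylinders of $\F_{m+g+1}^\infty$ on which $P>2\mu$. Thus $P(E)\le2(P(E)-\mu(E))\le2\phi(g)$. Likewise the second event $E'$ satisfies $P(E')\le\mu(E')/2$, so $P(E')\le\mu(E')-P(E')\le\phi(g)$.
\end{proof}

The following proposition reduces the three variables to $J_n$. The main point is the first step of its proof. The second step adapts arguments of \cite{WZ,Ko}.

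\begin{prop}\label{prop:compare}
For $1\le m\le n$ put $\Delta=m\bigl(\zeta_n^*+\log(en/m)\bigr)$. Then
\[
\Prob\bigl(|Z_n-J_n|>C\Delta\bigr)\le Ce^{-m},
\]
where $C$ does not depend on $m$ or $n$.
\end{prop}

\begin{proof}
Note that $\Delta\ge\max\{m,\log(en)\}$. Call an event \emph{negligible} if its probability is at most $Ce^{-m}$. Fix $g$ with $\phi(g)\le1/8$. We compare $J_n$, $\log R_n$ and $\log W_n$ with $I_n$ in turn.

\emph{Step 1: $J_n$.} By \eqref{eq:easy} it suffices to bound $I_n-J_n$ from above. Define stopping times by $k_0=0$ and
\[
k_{j+1}=\inf\{k>k_j+g:\Lambda_{k_j,k}>2\}.
\]
Lemma \ref{lem:ratio} gives $\Prob(k_m<\infty)\le4^{-m}$. Suppose that $k_m=\infty$. The times $k_j$ cut $[1,n]$ into at most $m$ pieces $(k_j,k_{j+1}]\cap[1,n]$. Each piece consists of a possibly empty \emph{core} $(k_j+g,k_{j+1})\cap[1,n]$ and at most $g+1$ other sites. The conditional probability of the $j$th piece given $\F_{k_j}$ is at most that of its core, and this is at most twice the measure of the core. By the chain rule,
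\begin{equation}\label{eq:cores}
e^{-J_n}\le2^m\prod_{\text{cores }K}\mu(X_K).
\end{equation}

For a partition $\pi$ of $[1,n]$ into intervals, $Q_\pi(w)=\prod_{K\in\pi}\mu(w_K)$ is a probability on $\A^n$. The partition into cores and singletons has at most $(g+2)m$ elements, and by \eqref{eq:cores} it satisfies
\[
-\log Q_\pi(X_1^n)\le J_n+m\log2+(g+1)m\zeta_n^* .
\]
The number of partitions into at most $(g+2)m$ intervals is bounded by
\[
\Bigl(\sum_{i\le m}\binom ni\Bigr)^{g+2}\le N:=(en/m)^{(g+2)m}.
\]
By \eqref{eq:barron} and a union bound, outside a negligible event we have $I_n\le-\log Q_\pi(X_1^n)+\log N+m$ for all these partitions at once. Hence $I_n-J_n\le C\Delta$.

\emph{Step 2: $R_n$.} Let $R_n^-=\inf\{k\ge1:X_{1-k}^{n-k}=X_1^n\}$. Shifting the event $\{X_1^n=A,\ R_n=k\}$ by $k$ shows that $(X_1^n,R_n)$ and $(X_1^n,R_n^-)$ have the same law. As $I_n$ and $\Delta$ are functions of $X_1^n$, we may work with $R_n^-$. Kac's lemma, Markov's inequality and \eqref{eq:easy} give, outside a negligible event,
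\begin{equation}\label{eq:kac}
\log R_n^-\le I_n+m\le n\zeta_n^*+2m .
\end{equation}
Given $\F_0$, distinct words $X_1^n$ cannot have the same finite value $k$ of $R_n^-$, because the equations $X_i=X_{i-k}$, $1\le i\le n$, determine the word. Thus $Q=[2R_n^-(1+\log R_n^-)^2]^{-1}$ is an $\F_0$-measurable subprobability on $\A^n$. By \eqref{eq:barron}, outside a negligible event,
\[
\log R_n^-\ge J_n-m-\log2-2\log(1+\log R_n^-).
\]
By \eqref{eq:kac} the last logarithm is at most $C\Delta$. Step 1 now gives $|\log R_n^--I_n|\le C\Delta$.

\emph{Step 3: $W_n$.} Fix $A\in\A^n$ of positive measure. Put $b=n+g$, $L=\lceil b/\mu(A)\rceil$ and $\beta=\mu(T_A\le L)$. Count the times $i\in[1,L]$ such that $A$ occurs at time $i$ and at none of the times $i+b,\dots,i+b+L-1$. Any two of them are less than $b$ apart, so the count is at most $b\un_{\{T_A\le L\}}$. By mixing, its mean is at least $L\mu(A)(7/8-\beta)$. It follows that $\beta\ge7/16$.

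Now use $j$ windows of length $L$ separated by gaps of length $b$. Since $1-\beta+\phi(g)\le11/16$ and $L+b\le3b/\mu(A)$, we get the first of the bounds
\begin{equation}\label{eq:hit}
\mu\bigl(T_A>3j(n+g)/\mu(A)\bigr)\le(11/16)^j,\qquad \mu(T_A\le t)\le t\mu(A).
\end{equation}
The second is a union bound. Given $X_1^n=A$, the law of $W_n$ is that of $T_A$ under $\mu$. Take $j=3m$ and $t=e^{-m}/\mu(A)$ to conclude.
\end{proof}

The next definition isolates what we need to know about $S_n$. In it, $(X_k)$ is any $\phi$-mixing process with countable or real alphabet.

\begin{defi}\label{def:local}
Let $\xi_0$ be $\F_0$-measurable, centered and in $L^p$ for some $p>2$. Put $\xi_k=\xi_0\circ\theta^k$ and $S_n=\xi_1+\dots+\xi_n$. The sums $(S_n)$ are \emph{almost local} if there are $\F_1^\infty$-measurable variables $Y_n$ such that, for every $\varepsilon>0$ and suitable $g$ and $K$,
\[
\Prob\bigl(\sup\nolimits_n|S_n-Y_n|>K\mid\F_{-g}\bigr)\le\varepsilon\quad\text{almost surely.}
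\]
\end{defi}

The inequality persists when $g$ is increased. The sums of Theorem \ref{theo:sums} are almost local, with $Y_n=S_n$.

\begin{lemma}\label{lem:local}
Under \textup{(H)}, the sums \eqref{eq:xi} are almost local, with $Y_n=I_n-nh$.
\end{lemma}

\begin{proof}
Let $U=X_{-g+1}^0$ and $\pi_n(u)=\Prob(U=u\mid\F_{-g}\vee\F_1^n)$ for $n\ge0$. By Bayes' formula,
\[
e^{I_n-J_n}=\Lambda_{-g,n}\,\frac{\pi_n(U)}{\pi_0(U)} .
\]
Stopping at the first $n$ with $\pi_n(u)<\delta$ gives $\Prob(U=u,\ \inf_n\pi_n(u)<\delta\mid\F_{-g})\le\delta$. Together with Lemma \ref{lem:ratio}, this shows that for every finite set $\Gamma\subset\A^g$,
\[
\Prob\bigl(\sup\nolimits_n|I_n-J_n|>\log(2/\delta)\mid\F_{-2g}\bigr)\le3\phi(g)+\bigl(\mu(U\notin\Gamma)+\phi(g)\bigr)+|\Gamma|\delta .
\]
Choose $g$, then $\Gamma$, then $\delta$.
\end{proof}

\subsection{Limit theorems for almost local sums}

In this subsection $(S_n)$ is any almost local sequence. We write
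\[
S_{m,n}=S_n\circ\theta^m,\quad M_n=\max_{k\le n}|S_k|,\quad \xi_n^*=\max_{1\le k\le n}|\xi_k|,\quad \sigma_n=\|S_n\|_2,\quad \bar\sigma_n=\max_{k\le n}\sigma_k .
\]

\subsubsection{Loss of memory and a maximal inequality}

\begin{lemma}\label{lem:memory}
For every $\varepsilon>0$ there is $t>0$ such that the following holds almost surely, for all large $g$. For all $n$ and all $F:\mathbb R^n\to\mathbb C$ which are bounded by $1$ and $t$-Lipschitz for the supremum norm,
\[
\bigl|\E[F(S_1,\dots,S_n)\mid\F_{-g}]-\E F(S_1,\dots,S_n)\bigr|\le\varepsilon .
\]
Consequently there are $g_0$ and $C_0$ such that almost surely, for all finite linear combinations $L=\sum b_kS_k$ simultaneously,
\begin{equation}\label{eq:linear}
\Prob\Bigl(|L|>C_0\bigl(\|L\|_2+{\textstyle\sum}|b_k|\bigr)\Bigm|\F_{-g_0}\Bigr)\le\frac1{2e}.
\end{equation}
\end{lemma}

\begin{proof}
Use Definition \ref{def:local} with $\varepsilon/8$. Replacing $(S_k)$ by $(Y_k)$ changes each expectation by at most $tK+\varepsilon/4$. After this replacement they differ by at most $2\phi(g)$. The threshold for $g$ is deterministic, and the exceptional null set does not depend on $F$.

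For \eqref{eq:linear}, let $r$ be the level appearing there and take $F=\min\{1,|L|/r\}$. Its Lipschitz constant and its mean are both at most $1/C_0$.
\end{proof}

The next lemma is a conditional inequality of Hoffmann-J\o rgensen type. Such inequalities were used for $\phi$-mixing sums by Peligrad \cite{Pe}.

\begin{lemma}\label{lem:max}
Let $\eta_i$ be $\F_i$-measurable for $1\le i\le n$. Suppose that for some $r>0$ the events $\Gamma_m=\{|\sum_{m+g_0<i\le n}\eta_i|>r\}$ satisfy
\[
\Prob(\Gamma_m\mid\F_m)\le1/(2e),\qquad 0\le m\le n .
\]
Put $H_k=\eta_1+\dots+\eta_k$, $M=\max_k|H_k|$ and $\eta^*=\max_i|\eta_i|$. Then, for $x,y>0$ and $1\le q<p$,
\begin{align}
&\Prob\bigl(M>x(r+y),\ \eta^*\le y\mid\F_0\bigr)\le e^{1-x/(4g_0+2)},\label{eq:maxexp}\\
&\|M\|_q\le C\bigl(r+\|\eta^*\|_p\bigr),\label{eq:maxq}
\end{align}
where $C$ depends only on $g_0$, $p$ and $q$.
\end{lemma}

\begin{proof}
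Let $d=2r+2g_0y$ and $\tau_0=0$. Let $\tau_{j+1}$ be the first $k\in(\tau_j,n]$ with $|H_k-H_{\tau_j}|>d$, and $\tau_{j+1}=\infty$ if there is none. Put
\[
E_j=\{\tau_j<\infty,\ |\eta_i|\le y\text{ for all }i\le\tau_j\}\in\F_{\tau_j}.
\]
On $E_{j+2}$ we have $\tau_{j+2}>\tau_{j+1}+g_0$. So the $g_0$ increments following $\tau_j$, and those following $\tau_{j+1}$, are bounded by $y$. If neither $\Gamma_{\tau_j}$ nor $\Gamma_{\tau_{j+1}}$ occurred, both $H_{\tau_j}$ and $H_{\tau_{j+1}}$ would be within $d/2$ of $H_n$, which is impossible. Therefore $\Prob(E_{j+2}\mid\F_0)\le e^{-1}\Prob(E_j\mid\F_0)$, and $\Prob(E_{2j}\mid\F_0)\le e^{-j}$.

On $\{\eta^*\le y\}\setminus E_{2j}$ we have $M\le2j(d+y)\le(4g_0+2)j(r+y)$. This proves \eqref{eq:maxexp}.

For \eqref{eq:maxq}, rescale so that $r+\|\eta^*\|_p=1$ and fix $a\in(q/p,1)$. For $z\ge1$, \eqref{eq:maxexp} with $y=z^a$ and $x=z^{1-a}$ gives
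\[
\Prob(M>2z)\le e^{1-z^{1-a}/(4g_0+2)}+z^{-ap}.
\]
Integrate against $z^{q-1}$.
\end{proof}

\subsubsection{Weak limits}

From here to the end of the subsection, \emph{we assume that the laws of $(S_n)$ are not tight}. In particular $\sigma_n>0$ for all $n\ge1$. Let $\chi_n$ be the characteristic function of $S_n$. Since $\|S_{2n}-S_n-S_{n+g,n}\|_1\le2g\sigma_1$, Lemma \ref{lem:memory} gives
\begin{equation}\label{eq:omega}
\omega(T):=\sup_n\sup_{|t|\le T}|\chi_{2n}(t)-\chi_n(t)^2|\longrightarrow0\qquad(T\to0).
\end{equation}

\begin{lemma}\label{lem:growth}
For every $a<1/2$ we have $\bar\sigma_n/n^a\to\infty$.
\end{lemma}

\begin{proof}
Let $D_n(T)=\max_{j\le n}\sup_{|t|\le T}|1-\chi_j(t)|$. The identity $1-z^2=2(1-z)-(1-z)^2$ for $|z|=1$, together with $|1-z|^2=2\operatorname{Re}(1-z)$, gives
\[
D_n(2T)\le4D_n(T).
\]
Since tightness fails, the $\chi_j$ are not equicontinuous at $0$. So for all small $\delta>0$ we have $\sup_nD_n(T)>\delta$ for every $T>0$. Fix such a $\delta$. Then $t_n=\max\{T:D_n(T)\le\delta\}$ is well defined for large $n$ and decreases to $0$.

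If $D_{2n}(T)\le\delta$, factoring $1-\chi_j^2$ gives $(2-\delta)D_n(T)\le D_{2n}(T)+\omega(T)$. Choose positive integers $b,r$ with $4^b<(2-\delta)^r$, and let $T=t_{2^rn}$. Iterating both inequalities, we get for large $n$
\[
D_n(2^bT)\le4^b\bigl((2-\delta)^{-r}\delta+r\,\omega(T)\bigr)\le\delta .
\]
Thus $t_{2^rn}\le2^{-b}t_n$, and so $t_n=O(n^{-b/r})$. Finally $\delta=D_n(t_n)\le t_n^2\bar\sigma_n^2/2$. For small $\delta$, the ratio $b/r$ can be taken arbitrarily close to $1/2$.
\end{proof}

Fix $\alpha\in(1/p,1/2)$ and $q\in(2,\min\{p,3\})$. Let $\Phi$ be the standard normal distribution function.

\begin{prop}\label{prop:weak}
\leavevmode
\begin{itemize}
\item[(a)] $\sigma_n^2/n$ is slowly varying, and $\|M_n\|_q\le C\sigma_n$.
\item[(b)] $(S_{\lfloor nt\rfloor}/\sigma_n)_{0\le t\le1}$ converges in law to standard Brownian motion.
\item[(c)] Let $\hat S_n=(S_n-S_{\lceil\log n\rceil})/\sigma_n$. There are constants $\varepsilon_n\to0$ such that almost surely $\sup_x|\Prob(\hat S_n\le x\mid\F_0)-\Phi(x)|\le\varepsilon_n$.
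\item[(d)] For every $\lambda>0$ there is $C_\lambda$ such that, for all large $n$ and all $k\le n$,
\[
\E\bigl[e^{\lambda M_k/\sigma_n}\un_{\{\xi_k^*\le n^\alpha\}}\mid\F_0\bigr]\le C_\lambda\quad\text{almost surely.}
\]
\end{itemize}
\end{prop}

\begin{proof}
(a) By \eqref{eq:linear}, Lemma \ref{lem:max} applies to $\xi_1,\dots,\xi_n$ with $r=C_0(\bar\sigma_n+1)$. Since $\|\xi_n^*\|_p\le Cn^{1/p}$, Lemma \ref{lem:growth} gives $\|M_n\|_q\le C\bar\sigma_n$.

Let $j,k\le n$, and let $f(x)$ be $x/\bar\sigma_n$ clipped to the interval $[-K,K]$. Then
\[
\|S_{j,k}/\bar\sigma_n-f(S_{j+g,k})\|_2\le2g\sigma_1/\bar\sigma_n+CK^{1-q/2}.
\]
Given $\varepsilon>0$, Lemma \ref{lem:memory} and $\E S_j=0$ give $|\E[S_jf(S_{j+g,k})]|\le K\varepsilon\bar\sigma_n$ for a suitable $g$ and all large $n$. Letting $n\to\infty$, then $\varepsilon\to0$, then $K\to\infty$, we obtain
\[
\sigma_{j+k}^2=\sigma_j^2+\sigma_k^2+o(\bar\sigma_n^2)\qquad\text{uniformly in }j,k\le n .
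\]
Taking $j+k=n$ shows that $\sigma_n\sim\bar\sigma_n$. By induction, $\sigma_{dn}^2\sim d\sigma_n^2$ for every integer $d\ge1$. As $\bar\sigma_n$ is monotone and $|\sigma_{n+1}-\sigma_n|\le\sigma_1$, it follows that $\sigma_{\lfloor xn\rfloor}^2/\sigma_n^2\to x$ for all $x>0$.

(b) Fix $t$ and an integer $r$, and put $m=\lfloor2^{-r}n\rfloor$. By \eqref{eq:omega}, Taylor's formula and (a),
\[
\chi_n(t/\sigma_n)=\chi_m(t/\sigma_n)^{2^r}+o(1)=\bigl(1-2^{-r-1}t^2+O(2^{-rq/2})\bigr)^{2^r}+o(1).
\]
Letting $n\to\infty$ and then $r\to\infty$ proves the central limit theorem. Increments over disjoint intervals are asymptotically independent: delete the first $g$ terms of each and apply Lemma \ref{lem:memory} to the characteristic functions. Tightness follows from stationarity and
\[
\limsup_n\delta^{-1}\Prob(M_{\lceil\delta n\rceil}>\varepsilon\sigma_n)\le C\varepsilon^{-q}\delta^{q/2-1}.
\]

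(c) By (b), $\hat S_n$ is asymptotically standard normal. Approximate the indicators of half-lines from above and below by functions with a fixed Lipschitz constant. Lemma \ref{lem:memory} applies to these functions of $\hat S_n$, since both $\sigma_n$ and the gap $\lceil\log n\rceil$ diverge.

(d) By \eqref{eq:maxexp} with $y=\bar\sigma_\ell$, there are constants $c$ and $C\ge1$ such that
\[
\E\bigl[e^{cM_k/\bar\sigma_\ell}\un_{\{\xi_k^*\le\bar\sigma_\ell\}}\mid\F_0\bigr]\le C\qquad\text{for all }k\le\ell .
\]
Fix an integer $d>(\lambda/c)^2$ and let $\ell=\lceil n/d\rceil$. For large $n$ we have $\lambda/\sigma_n\le c/\bar\sigma_\ell$ and $n^\alpha\le\bar\sigma_\ell$. Cut $[1,k]$ into at most $d$ blocks of length at most $\ell$. Then $M_k$ is at most the sum of the block maxima, and successive conditioning gives the bound $C^d$.
\end{proof}

\subsubsection{The variance across scales}

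To prove the law of the iterated logarithm we will cut $[1,n]$ into about $\log\log n$ blocks. Slow variation does not allow us to compare variances at two scales whose ratio diverges. The following estimate does, at most scales. Put
\[
s_k=\sigma_{2^k},\qquad a_k=\frac{s_{k+1}^2}{2s_k^2}-1 .
\]
Thus $a_k$ is the correlation between the sums over two adjacent blocks of length $2^k$.

\begin{prop}\label{prop:square}
We have $\sum_ka_k^2<\infty$.
\end{prop}

\begin{proof}
We first show that sums at different scales are almost orthogonal. For finitely many real numbers $c_k$ and integers $0\le n_k\le2^k$, we claim that
\begin{equation}\label{eq:orth}
\Bigl\|\sum_k\frac{c_k}{s_k}S_{n_k}\Bigr\|_2^2\le C\sum_kc_k^2 .
\end{equation}
Let $\nu$ be the spectral measure of $(\xi_i)$ on $[-\pi,\pi]$, and let $K_n(x)=\sum_{j=1}^ne^{ijx}$. We have $|K_n(x)|\le\min\{n,\pi/|x|\}$, and $|K_n(x)|\ge2n/\pi$ for $|x|\le\pi/n$. Since $\sigma_n^2=\int|K_n|^2d\nu$, we get
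\[
\nu(|x|\le\pi2^{-j})\le C4^{-j}s_j^2 ,
\]
and in particular $\nu(\{0\})=0$. Splitting the integral over the sets $\{\pi2^{-j-1}<|x|\le\pi2^{-j}\}$ bounds the left side of \eqref{eq:orth} by
\[
C\sum_{j\ge0}\Bigl(\sum_k|c_k|\min\{2^{k-j},1\}\frac{s_j}{s_k}\Bigr)^2\le C\sum_{j\ge0}\Bigl(\sum_k|c_k|2^{-|k-j|/4}\Bigr)^2 ,
\]
where we used $s_{k+1}/s_k\to\sqrt2$. Young's convolution inequality gives \eqref{eq:orth}.

We now let the past choose the coefficients. Fix $K$ and consider the vector $y=(y_0,\dots,y_K)$ with $y_k=\E[S_{2^k}\mid\F_0]/s_k$. Since $a_k=\E[y_kS_{-2^k,2^k}]/s_k$, we have $a_k^2\le\E y_k^2$. Let $c_k=y_k/|y|$, where $|y|$ is the Euclidean norm, with $c_k=0$ if $y=0$. Put
\[
H=\sum_{k\le K}\frac{c_k}{s_k}S_{2^k}=\sum_{i=1}^{2^K}\gamma_i\xi_i,\qquad \gamma_i=\sum_{k\le K:\ 2^k\ge i}\frac{c_k}{s_k}.
\]
The $c_k$ are $\F_0$-measurable, so $\E[H\mid\F_0]=|y|$. Hence
\[
\sum_{k\le K}a_k^2\le\E|y|^2\le\E H^2 .
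\]

We bound $\E H^2$ by applying Lemma \ref{lem:max} to $\eta_i=\gamma_i\xi_i$. For $m\ge0$,
\[
\sum_{m+g_0<i\le2^K}\eta_i=\sum_{k\le K}\frac{c_k}{s_k}S_{m+g_0,\,n_k},\qquad n_k=(2^k-m-g_0)^+ .
\]
Given $\F_m$, the $c_k$ are constants with $\sum c_k^2\le1$. Also $\sum_k1/s_k<\infty$. So \eqref{eq:linear} and \eqref{eq:orth} give the hypothesis of Lemma \ref{lem:max}, with $r$ independent of $K$. Moreover $|\gamma_i|\le Ci^{-\alpha}$, so
\[
\|\eta^*\|_p^p\le C\sum_ii^{-\alpha p}<\infty .
\]
By \eqref{eq:maxq}, $\|H\|_2$ is bounded independently of $K$.
\end{proof}

\subsubsection{The almost sure invariance principle}

We couple blocks with Gaussian variables one after the other, in the spirit of \cite{BP79}. No rate in Proposition \ref{prop:weak}(c) is needed, because each dyadic interval contains only about $\log\log n$ blocks.

\begin{prop}\label{prop:asip}
On an extension of the probability space there is a standard Brownian motion $B$ such that $S_n=B(\sigma_n^2)+o(\sigma_n\sqrt{\log\log n})$ almost surely.
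\end{prop}

\begin{proof}
\emph{Step 1: exceptional scales.} For $k\ge3$ put
\[
w_k=\lceil\log_2\log k\rceil,\qquad v_k=2^{w_k},\qquad \ell_k=2^k/v_k,\qquad \kappa_k=\sqrt{v_k}\,\sigma_{\ell_k}/s_k .
\]
Then $\log k\le v_k\le2\log k$, and $\kappa_k=\prod_{j=k-w_k}^{k-1}(1+a_j)^{-1/2}$. By the Cauchy--Schwarz inequality and Proposition \ref{prop:square},
\[
\sum_{3\le k\le K}(\log\kappa_k)^2\le C\sum_{3\le k\le K}w_k\sum_{j=k-w_k}^{k-1}a_j^2\le Cw_K^2 .
\]
Call $k$ \emph{exceptional} if $(\log\kappa_k)^2>1/w_k$. For each $w$ there are at most $Cw^3$ exceptional $k$ with $w_k=w$. Hence
\begin{equation}\label{eq:sparse}
\sum_{k\text{ exceptional}}\frac1{v_k}\le C\sum_ww^32^{-w}<\infty ,
\end{equation}
and $\kappa_k\to1$ along the other values of $k$.

\emph{Step 2: the coupling.} Cut $(2^k,2^{k+1}]$ into $v_k$ blocks of length $\ell=\ell_k$, the blocks of \emph{stage} $k$. Attach to each block an independent uniform variable $U$. For a block $(m,m+\ell]$, let $\hat S=\hat S_\ell\circ\theta^m$, let $F$ be its conditional distribution function given $\F_m$, and put
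\[
N=\Phi^{-1}\bigl((1-U)F(\hat S-)+UF(\hat S)\bigr).
\]
Let $\G_m$ be generated by $\F_m$ and the uniform variables of the earlier blocks. Then $N$ is standard normal, independent of $\G_m$ and $\G_{m+\ell}$-measurable. So the variables $N$ of the different blocks are independent. By Proposition \ref{prop:weak}(c),
\begin{equation}\label{eq:quantile}
|\Phi(N)-\Phi(\hat S)|\le\varepsilon_\ell .
\end{equation}

Let $V(8)=0$, and let $V$ be affine on each $[2^k,2^{k+1}]$ with $V(2^{k+1})-V(2^k)=s_k^2$. Regular variation gives $V(2^k)\sim s_k^2$, and then $V(n)\sim\sigma_n^2$. Filling in with independent Brownian bridges, we obtain a standard Brownian motion $B$ such that on every block of stage $k$
\[
B(V(m+\ell))-B(V(m))=s_kN/\sqrt{v_k}=\sigma_\ell N/\kappa_k .
\]
Put $B_n=B(V(n))$. We will prove that almost surely
\begin{equation}\label{eq:stage}
\max_{2^k\le n\le2^{k+1}}\bigl|(S_n-S_{2^k})-(B_n-B_{2^k})\bigr|=o\bigl(s_k\sqrt{v_k}\bigr).
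\end{equation}

\emph{Step 3: exceptional stages.} By Proposition \ref{prop:weak}(a) and Doob's inequality, the left side of \eqref{eq:stage} has $L^2$ norm at most $Cs_k$. It exceeds $\varepsilon s_k\sqrt{v_k}$ with probability at most $C/(\varepsilon^2v_k)$. By \eqref{eq:sparse} and the Borel--Cantelli lemma, \eqref{eq:stage} holds along exceptional $k$.

\emph{Step 4: the other stages.} For a block $(m,m+\ell]$, let $G$ be the event that $|\xi_i|\le\ell^\alpha$ throughout the block. Almost surely $|\xi_i|\le i^{1/p}$ for large $i$. Since $\alpha>1/p$, the event $G$ therefore holds for all but finitely many blocks. Put
\[
\Delta=|S_{m,\ell}/\sigma_\ell-N|\,\un_G .
\]
Fix $\varepsilon>0$ and let $\lambda=3/\varepsilon$. On $G$ we have $|S_{m,\ell}/\sigma_\ell-\hat S|\le\lceil\log\ell\rceil\ell^\alpha/\sigma_\ell\to0$. By \eqref{eq:quantile}, for each fixed $K$, the variable $\Delta$ is thus bounded on $\{|N|\le K\}$ by a constant which tends to $0$ as $k\to\infty$. Also $\E[e^{2\lambda\Delta}\mid\G_m]$ is bounded by a constant for large $k$, by Proposition \ref{prop:weak}(d). Choosing $K$ large and using the Cauchy--Schwarz inequality on $\{|N|>K\}$, we get
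\[
\E[e^{\lambda\Delta}\mid\G_m]\le2\qquad\text{for all large }k .
\]
Successive conditioning over the $v_k$ blocks of stage $k$ now yields
\[
\Prob\Bigl(\sum_{\text{stage }k}\Delta>\varepsilon v_k\Bigr)\le(2e^{-3})^{v_k}\le k^{-2}.
\]

Next we control the oscillations inside the blocks. By Proposition \ref{prop:weak}(d), the probability that some block of stage $k$ satisfies both $G$ and $M_\ell\circ\theta^m>\varepsilon v_k\sigma_\ell$ is at most $C_\lambda v_ke^{-3v_k}$. This is summable in $k$. A bound of the same form holds for the oscillation of $\kappa_kB_n$ within a block, by the reflection principle.

Since $\varepsilon$ is arbitrary, the Borel--Cantelli lemma gives, almost surely,
\[
\max_{2^k\le n\le2^{k+1}}\bigl|(S_n-S_{2^k})-\kappa_k(B_n-B_{2^k})\bigr|=o(v_k\sigma_{\ell_k})=o\bigl(\kappa_ks_k\sqrt{v_k}\bigr).
\]
The law of the iterated logarithm for $B$ gives $\max_{8\le n\le2^{k+1}}|B_n|=O(s_k\sqrt{v_k})$. Along nonexceptional $k$ we have $\kappa_k\to1$, so \eqref{eq:stage} follows.

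\emph{Step 5: conclusion.} Since $\sum_{j\le k}s_j=O(s_k)$, summing \eqref{eq:stage} gives $S_n-B(V(n))=o(\sigma_n\sqrt{\log\log n})$. By Strassen's theorem for Brownian motion, almost surely $B(t')-B(t)=o(\sqrt{t\log\log t})$ whenever $t\to\infty$ and $t'/t\to1$. So $V(n)$ can be replaced by $\sigma_n^2$.
\end{proof}

\subsection{Proof of Theorems \ref{theo:main} and \ref{theo:sums}}

\begin{proof}[Proof of Theorem \ref{theo:sums}]
The sums are almost local. By Ibragimov's theorem \cite{I62}, $S_n/\sigma_n$ is asymptotically standard normal, so $(S_n)$ is not tight. Proposition \ref{prop:asip} gives the invariance principle. The law of the iterated logarithm passes from $B$ to $S_n$, because $\sigma_{n+1}/\sigma_n\to1$ and $\log\log\sigma_n^2\sim\log\log n$.
\end{proof}

We turn to Theorem \ref{theo:main}. Fix $\alpha\in(1/p,1/2)$ and apply Proposition \ref{prop:compare} with $m=\lceil\log^2n\rceil$. Since $\zeta_n^*=O(n^{1/p})$ both almost surely and in $L^p$, we obtain
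\begin{equation}\label{eq:close}
Z_n-nh-S_n=o(n^\alpha)\ \text{ almost surely},\qquad \|I_n-J_n\|_2=o(n^\alpha).
\end{equation}
For the second estimate, the exceptional event is handled by H\"older's inequality and $\|I_n-J_n\|_p=O(n)$.

\begin{proof}[Proof of Statement (a)]
By a theorem of Schmidt \cite{Sc}, if the ergodic sums of a measurable real function over an invertible ergodic probability-preserving map are tight, then the function is a measurable coboundary. So $(S_n)$ is not tight. By Lemma \ref{lem:local}, Propositions \ref{prop:weak} and \ref{prop:asip} apply. Since $n^\alpha=o(\sigma_n)$, \eqref{eq:close} gives $\operatorname{Var}(I_n)\sim\sigma_n^2$ and transfers both invariance principles to $Z_n-nh$. The law of the iterated logarithm follows as above.
\end{proof}

\begin{proof}[Proof of Statement (b)]
The sequence $e^{J_n-I_n}$ is a nonnegative supermartingale for $(\F_n)$, and $\sup_n|I_n-J_n|<\infty$ almost surely by Lemma \ref{lem:local}. So $I_n-J_n$ converges almost surely to a finite limit $u'$, and
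\[
I_n-nh=u\circ\theta^n+(u'-u)+o(1).
\]
Since $\mu$ is mixing, this converges in law to the sum $Y$ of independent copies of $u$ and $u'-u$.

For $A\in\A^n$ let $c(A)=\sup_k|\mu_A(T_A>k)-\mu(T_A>k)|$. By \cite[Theorem 2.1]{HSV}, the distribution functions of $\mu(A)T_A$ under $\mu$ and under $\mu_A$ are both uniformly within $4\mu(A)+c(A)(1-\log c(A))$ of that of $\mathcal E$. Discarding the first $2n$ times and using mixing gives
\[
c(A)\le\mu_A(T_A\le2n)+\phi(n)+2n\mu(A).
\]
Hence $\E\,c(X_1^n)\le\Prob(R_n\le2n)+o(1)$. This tends to $0$, because $n^{-1}\log R_n\to h>0$ by \eqref{eq:close}. So, given $X_1^n$, the laws of $e^{-I_n}R_n$ and $e^{-I_n}W_n$ converge in probability to that of $\mathcal E$. As $I_n$ is a function of $X_1^n$, the statement follows.
\end{proof}

\begin{proof}[Proof of Statement (c)]
If $\max_A\mu(A)=O(e^{-nh})$, then $I_n-nh$ is bounded below. This excludes the conclusion of (a), so $\mu$ is flat.

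For the converse, note that $\xi_1\ge-h$ and $\E[e^{J_1/2}\mid\F_0]=\sum_a\mu(a\mid\F_0)^{1/2}\le|\A|^{1/2}$. So on any finite alphabet
\begin{equation}\label{eq:cramer}
\E\bigl[e^{|\xi_1|/2}\mid\F_0\bigr]\le C .
\end{equation}
Let $\mu$ be flat, so that $(S_n)$ is tight. Use \eqref{eq:cramer} for the first $g$ terms of $S_n$ and Lemma \ref{lem:memory} for the others. This gives an $r$ such that $\Prob(|S_n|>r\mid\F_0)\le1/4$ for all $n$.

Let $\tau$ be the first $k$ with $|S_k|>2r$. If $\tau\le n$, then $|S_n|>r$ or $|S_n-S_\tau|>r$. Hence $\Prob(\tau=\infty)\ge1/2$. By ergodicity, almost every backward orbit visits $\{\tau=\infty\}$, so $\sup_n|S_n|\le4r$ almost surely. Therefore $\mu(A\mid\F_0)\le e^{4r-nh}$ almost surely for every $A\in\A^n$. Take expectations.
\end{proof}

\subsection{Proof of Theorem \ref{theo:mdp}}

In both settings the sums are almost local and not tight, and \eqref{eq:cramer} holds. We first remove the truncation in Proposition \ref{prop:weak}(d). Fix $\lambda>0$ and let $U_n$ be the essential supremum of $\E[e^{\lambda M_n/\sigma_n}\mid\F_0]$. It is finite once $\lambda/\sigma_n\le1/4$. If $k\le n$ is the first index with $|\xi_k|>n^\alpha$, then $M_n\le M_{k-1}+|\xi_k|+M_n\circ\theta^k$. Conditioning on $\F_k$ and then on $\F_{k-1}$, we get
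\[
U_n\le C_\lambda+nC_\lambda\,Ce^{-n^\alpha/4}\,U_n .
\]
So $U_n\le2C_\lambda$ for large $n$.

By \eqref{eq:cramer}, $\E[\,|S_{\lceil\log n\rceil}|\mid\F_0]=O(\log n)$. Hence Proposition \ref{prop:weak}(c) also holds with $S_n/\sigma_n$ in place of $\hat S_n$. With the exponential bounds just proved, this gives, for every real $\lambda$,
\[
\bigl\|\E[e^{\lambda S_\ell/\sigma_\ell}\mid\F_0]-e^{\lambda^2/2}\bigr\|_\infty\longrightarrow0\qquad(\ell\to\infty).
\]
Let $\ell=\lfloor n/v_n\rfloor$. Cut $[1,n]$ into $\lfloor n/\ell\rfloor\sim v_n$ blocks of length $\ell$ and one shorter block. The conditional exponential moment of the shorter block lies between two positive constants, by the bound on $U_\ell$ and Jensen's inequality. Successive conditioning gives
\[
\frac1{v_n}\log\E\,e^{\lambda S_n/\sigma_\ell}\longrightarrow\frac{\lambda^2}2 .
\]
The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} proves the assertion for $S_n/(v_n\sigma_\ell)$.

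Finally, fix $K$ and apply Proposition \ref{prop:compare} with $m=\lceil Kv_n\rceil$. Here $\zeta_n^*$ is bounded. So, with probability at least $1-Ce^{-Kv_n}$,
\[
|Z_n-nh-S_n|=O(v_n\log\ell)=o(v_n\sigma_\ell).
\]
As $K$ is arbitrary, the two normalized sequences are exponentially equivalent at speed $v_n$. They therefore satisfy the same principle \cite[Theorem 4.2.13]{DZ}. \qed

\subsection{Proof of Theorem \ref{theo:ldp}}

The construction uses widely separated scales, like the counterexamples to large deviations for Markov chains in \cite{BJV,BD}. Let
\[
D=2^{18},\qquad n_j=2^{4^j},\qquad G=\bigcup_{j\ge1}(n_j,2n_j]\subset\mathbb N .
\]
Note that $|G\cap[1,a]|\le2a/3$ for all $a$. Mark the integers independently with probability $1/2$. The \emph{age} at time $i$ is the distance from $i$ to the last mark at or before $i$. It equals $a$ with probability $2^{-a-1}$. Let $X_i=*$ if $i$ is marked. Let $X_i$ be an independent uniform element of $\{1,\dots,D\}$ if the age lies in $G$. Otherwise let $X_i=0$.

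Two copies with different pasts, driven by the same randomness after time $0$, agree from the first positive mark on. Hence $\phi(g)\le2^{-g}$. Put $\mathcal M_n=\sum_{A\in\A^n}\mu(A)^{1/2}$. By Kac's lemma and Jensen's inequality,
\begin{equation}\label{eq:jensen}
\E R_n^{1/2}\le\mathcal M_n .
\end{equation}

\emph{Take $n=n_j$.} Given a past with age $n$ at time $0$, each word of $\{1,\dots,D\}^n$ has probability $(2D)^{-n}$. These words have distinct values of $R_n^-$, as in the proof of Proposition \ref{prop:compare}. So at least half of them have $R_n^-\ge D^n/2$, and
\begin{equation}\label{eq:lower}
\E R_n^{1/2}\ge2^{-2n-2}(D^n/2)^{1/2}=c\,2^{7n}.
\end{equation}

\emph{Take $n=n_j^2$}, so that $n_{j+1}=n^2$. Let $f(a)$ be the largest possible number of times in $[1,n]$ with age in $G$, when the age at time $0$ is $a$. Condition on this age, use the subadditivity of the square root, and sum over the $2^n$ patterns of marks. This gives
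\[
\mathcal M_n\le\sum_{a\ge0}2^{-(a+1)/2}\,2^{n/2}D^{f(a)/2}.
\]
If $a\le n^2-n$, at most $2n_j$ of these times precede the first mark and at most $2n/3$ follow it. For larger $a$ we use $f(a)\le n$, and the total contribution of these terms tends to $0$. Therefore
\begin{equation}\label{eq:upper}
\mathcal M_n\le C\,2^{n/2}D^{n/3+\sqrt n}=2^{6.5n+o(n)}.
\end{equation}
By \eqref{eq:jensen}, \eqref{eq:lower} and \eqref{eq:upper}, neither of the two sequences in the statement converges.

We have $\E e^{I_n/2}=\mathcal M_n$, and \eqref{eq:hit} gives $c\,\mathcal M_n\le\E W_n^{1/2}\le C\sqrt n\,\mathcal M_n$. So $n^{-1}\log\E e^{Z_n/2}$ has no limit, for all three choices of $Z_n$. On the other hand $Z_n\ge0$, and $\E e^{Z_n}\le Cn|\A|^n$ by Kac's lemma and \eqref{eq:hit}. Thus $Z_n/n$ is exponentially tight, and a large deviation principle would have a good rate function. Varadhan's lemma \cite[Theorem 4.3.1]{DZ} would then force $n^{-1}\log\E e^{Z_n/2}$ to converge. This contradiction ends the proof. \qed

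\begin{thebibliography}{DMPU09}

\bibitem[AACG19]{AACG} M. Abadi, V. Amorim, J.-R. Chazottes and S. Gallo. Return-time $L^q$-spectrum for equilibrium states with potentials of summable variation. arXiv:1902.03441. Early version: The complete $L^q$-spectrum and large deviations for return times for equilibrium states with summable potentials.

\bibitem[AAG21]{AAG} M. Abadi, V. Amorim and S. Gallo. Potential well in Poincar\'e recurrence. arXiv:2101.12381, 2021.

\bibitem[Bar85]{Ba} A. R. Barron. \emph{Logically smooth density estimation}. PhD thesis, Stanford University, 1985.

\bibitem[BJV91]{BJV} J. R. Baxter, N. C. Jain and S. R. S. Varadhan. Some familiar examples for which the large deviation principle does not hold. \emph{Comm. Pure Appl. Math.} 44, 1991.

\bibitem[BP79]{BP79} I. Berkes and W. Philipp. Approximation theorems for independent and weakly dependent random vectors. \emph{Ann. Probab.} 7, 1979.

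\bibitem[BP98]{BP98} I. Berkes and W. Philipp. Limit theorems for mixing sequences without rate assumptions. \emph{Ann. Probab.} 26, 1998.

\bibitem[BD96]{BD} W. Bryc and A. Dembo. Large deviations and strong mixing. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 32, 1996.

\bibitem[CU05]{CU} J.-R. Chazottes and E. Ugalde. Entropy estimation and fluctuations of hitting and recurrence times for Gibbsian sources. \emph{Discrete Contin. Dyn. Syst. Ser. B} 5, 2005.

\bibitem[CGS99]{CGS} P. Collet, A. Galves and B. Schmitt. Repetition times for Gibbsian sources. \emph{Nonlinearity} 12, 1999.

\bibitem[CR23]{CR} N. Cuneo and R. Raqu\'epas. Large deviations of return times and related entropy estimators on shift spaces. arXiv:2306.05277, 2023.

\bibitem[DMPU09]{DMPU} J. Dedecker, F. Merlev\`ede, M. Peligrad and S. Utev. Moderate deviations for stationary sequences of bounded random variables. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45, 2009.

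\bibitem[DZ98]{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.

\bibitem[Hay12]{H12} N. Haydn. The central limit theorem for uniformly strong mixing measures. \emph{Stoch. Dyn.} 12, 2012.

\bibitem[Hay13]{H15} N. Haydn. The almost sure invariance principle for beta-mixing measures. arXiv:1307.1794, 2013.

\bibitem[HS73]{HS} C. C. Heyde and D. J. Scott. Invariance principles for the law of the iterated logarithm for martingales and processes with stationary increments. \emph{Ann. Probab.} 1, 1973.

\bibitem[HSV99]{HSV} M. Hirata, B. Saussol and S. Vaienti. Statistics of return times: a general framework and new applications. \emph{Comm. Math. Phys.} 206, 1999.

\bibitem[Ibr62]{I62} I. A. Ibragimov. Some limit theorems for stationary processes. \emph{Theory Probab. Appl.} 7, 1962.

\bibitem[Ibr75]{I75} I. A. Ibragimov. A note on the central limit theorem for dependent random variables. \emph{Theory Probab. Appl.} 20, 1975.

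\bibitem[Ios68]{Io} M. Iosifescu. The law of the iterated logarithm for a class of dependent random variables. \emph{Theory Probab. Appl.} 13, 1968.

\bibitem[Kon98]{Ko} I. Kontoyiannis. Asymptotic recurrence and waiting times for stationary processes. \emph{J. Theoret. Probab.} 11, 1998.

\bibitem[MS95]{MS} K. Marton and P. C. Shields. Almost-sure waiting time results for weak and very weak Bernoulli processes. \emph{Ergodic Theory Dynam. Systems} 15, 1995.

\bibitem[OY71]{OY} H. Oodaira and K. Yoshihara. The law of the iterated logarithm for stationary processes satisfying mixing conditions. \emph{Kodai Math. Sem. Rep.} 23, 1971.

\bibitem[OW93]{OW} D. S. Ornstein and B. Weiss. Entropy and data compression schemes. \emph{IEEE Trans. Inform. Theory} 39, 1993.

\bibitem[Pel85]{Pe} M. Peligrad. An invariance principle for $\phi$-mixing sequences. \emph{Ann. Probab.} 13, 1985.

\bibitem[PS75]{PS} W. Philipp and W. Stout. Almost sure invariance principles for partial sums of weakly dependent random variables. \emph{Mem. Amer. Math. Soc.} 161, 1975.

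\bibitem[Sch77]{Sc} K. Schmidt. \emph{Cocycles on Ergodic Transformation Groups}. Macmillan Company of India, 1977.

\bibitem[Sha93]{Sh} Q.-M. Shao. Almost sure invariance principles for mixing sequences of random variables. \emph{Stochastic Process. Appl.} 48, 1993.

\bibitem[WZ89]{WZ} A. D. Wyner and J. Ziv. Some asymptotic properties of the entropy of a stationary ergodic data source with applications to data compression. \emph{IEEE Trans. Inform. Theory} 35, 1989.

\end{thebibliography}

\end{document}
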